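\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Stable closed geodesics and stable figure eights\\ from the edges of a simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of H.\,Y.~Cheng. A positively curved closed convex hypersurface of $\R^{n+1}$ can carry a simple stable closed geodesic when $n\ge3$ is odd, and a simple, irreducible, stable figure eight for every $n\ge3$. Both survive small changes of the metric.

The closed geodesic comes from a cycle through the vertices of a regular simplex. The figure eight comes from two regular polygons inscribed in a circle, moved slightly into general position.
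\end{abstract}

2020 \emph{Mathematics Subject Classification.} Primary 53C22; Secondary 53C42

\section{Introduction}

\subsection{Stable closed geodesics}

How complicated must a convex body be before a taut loop of string can hold on to it? Call a closed geodesic \emph{stable} if it is non-degenerate and has Morse index zero. J.\,L.~Synge \cite{Synge} ruled out such geodesics in orientable, positively curved manifolds of even dimension. In dimension three, W.~Ziller \cite{Ziller} found one in a positively curved homogeneous sphere. H.\,Y.~Cheng showed that they occur even in convex hypersurfaces.

\begin{theorem}[Cheng \cite{Cheng}]\label{thm:geodesic}
Let $n\ge3$ be odd. Some smooth closed convex hypersurface $M\subset\R^{n+1}$ of positive sectional curvature carries a simple stable closed geodesic. So does every metric on $M$ that is sufficiently $C^\infty$-close to the induced one.
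\end{theorem}

Cheng's geodesic comes from a periodic billiard trajectory with $3(n-1)$ collisions. Its table is built by induction on $n$, cutting with three wedges at each stage so that parallel transport negates every normal vector. We will show that the edge cycle through the $n+1$ vertices of a regular simplex already does the job.

Trajectories with $n+1$ collisions are familiar objects, starting with Fagnano's orbit in an acute triangle. N.~B\'edaride and M.~Rao \cite{BR} found one inside the regular simplex, and A.~Akopyan and A.~Balitskiy \cite{AB} found one inside every acute simplex. We will not need these results, because we choose the trajectory first and fit the table around it.

\subsection{Stable figure eights}

Synge's obstruction disappears when several geodesic loops are tied together at a point. In \cite{ChengNets}, Cheng produced stable bouquets of $n$ loops in convex hypersurfaces of each dimension $n\ge3$. The second main result of \cite{Cheng} lowers the number of loops to two. Such a \emph{figure eight} is called \emph{irreducible} if its four directions at the basepoint are pairwise non-parallel.

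\begin{theorem}[Cheng \cite{Cheng}]\label{thm:eight}
Let $n\ge3$. Some smooth closed convex hypersurface $M\subset\R^{n+1}$ of positive sectional curvature carries a simple, irreducible, stable figure eight. So does every metric on $M$ that is sufficiently $C^\infty$-close to the induced one.
\end{theorem}

The proof in \cite{Cheng} makes separate constructions in dimensions $3$, $4$ and $5$, and reaches the other dimensions through products of billiard trajectories. Here one perturbation argument treats all $n\ge3$. We know of no earlier proofs of these two theorems other than those in \cite{Cheng}.

We keep the overall plan of \cite{ChengNets,Cheng}, which is to lift billiard trajectories to the double of a polytope and then smooth the double. The simplification is that a single piece of linear algebra, Lemma~\ref{lem:simplex}, together with general position, replaces the wedges, the induction, the products and all computations of parallel transport. We also prove the smoothing and persistence statements that we need, so no result of either paper is assumed.

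\section{Summary of Key Ideas}

\subsection{Stable closed geodesics as edge cycles of simplices}

Take a closed polygon in $\R^n$ and put a mirror at each vertex, perpendicular to the angle bisector. If no mirror meets the rest of the polygon, then the polygon is a billiard trajectory in the region that the mirrors enclose. If it also has an even number of vertices, then it lifts to a closed geodesic in the double of that region.

Now let the vertices move within their mirrors. The length is a convex function of their positions, and its Hessian vanishes only on motions that keep every edge parallel to itself. When the vertices span a simplex, such a motion is a dilation or a translation. A dilation would change the length to first order, which is impossible for a billiard trajectory. A translation must be parallel to all the mirrors, which is impossible if the simplex has dimension $n$. In that case there are $n+1$ vertices, an even number exactly when $n$ is odd.

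\subsection{Stable figure eights from general position}

Two regular polygons inscribed in one circle are billiard trajectories for the same table, and any point where they cross can serve as a basepoint. This figure eight is not stable, irreducible or simple. However, the condition that the mirrors avoid the rest of the figure is open. We may therefore move the vertices a little and let the mirrors follow, which gains the three missing properties one after another.

\subsection{Organization of content}

Section~\ref{sec:defs} fixes terminology. Section~\ref{sec:closed} proves the lemma on simplices, explains how to pass from polygons to hypersurfaces, and deduces Theorem~\ref{thm:geodesic}. Section~\ref{sec:eight} proves Theorem~\ref{thm:eight}.

\section{Definitions and Notation}\label{sec:defs}

\subsection{Geodesic bouquets}

We use the notions of \cite{Cheng}. A \emph{stationary geodesic bouquet} consists of $k$ non-constant geodesic loops at a common basepoint, whose $2k$ outgoing unit tangent vectors have sum zero. We only need $k=1$, a closed geodesic, and $k=2$, a figure eight. A bouquet is \emph{simple} if it is injective as a map of the underlying graph. It is \emph{stable} if the second derivative of length is positive for every variation, except those whose variation field is tangent to each loop and, when $k=2$, vanishes at the basepoint.

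We recall the second variation formula \cite[Theorem~6.1.1]{Jost}. Subdivide a stationary bouquet into edges, and let $T$ be the unit tangent of each edge. A variation that is smooth on each edge and has variation field $V$ gives the second derivative of length
\begin{equation}\label{eq:second}
I(V^\perp,V^\perp),\qquad\text{where}\quad
I(Y,Z)=\sum_{\text{edges}}\int\ip{\nabla_TY,\nabla_TZ}-\ip{R(Y,T)T,Z}\,ds.
\end{equation}
The boundary terms cancel by stationarity. Here and below, $\perp$ on a vector denotes its component orthogonal to the edge in question.

\subsection{Polygonal bouquets}

Let $N\ge4$ be even. A \emph{polygonal bouquet} $P$ in $\R^n$ is either one closed polygon $q_1\dots q_N$, or two closed polygons $pq_1\dots q_N$ and $pq_1'\dots q_N'$ sharing the vertex $p$. The named vertices are distinct, and those other than $p$ are called \emph{corners}. Edges may cross; the words \emph{simple} and \emph{irreducible} keep their meanings. For each vertex $x$, put
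\[
u_x=\sum_{y\text{ adjacent to }x}\frac{y-x}{|y-x|}.
\]
A \emph{slide} of $P$ assigns a vector $w_x\in\R^n$ to each vertex so that
\[
\ip{w_q,u_q}=0\ \text{ at each corner }q,\qquad
(w_y-w_x)^\perp=0\ \text{ on each edge }xy.
\]
(The second condition defines a \emph{parallel redrawing} in rigidity theory \cite{SW}.) We say that $P$ is
\begin{itemize}
\item \emph{exposed} if $\ip{y-q,u_q}>0$ for every corner $q$ and every vertex $y\ne q$;
\item \emph{balanced} if it has one loop, or if it has two loops and $u_p=0$;
\item \emph{rigid} if its only slide is zero.
\end{itemize}
Being exposed is an open condition on the vertices. So is being rigid, since the slides form the kernel of a linear map that depends continuously on the vertices.

\section{Stable Closed Geodesics}\label{sec:closed}

The following lemma is the source of stability in both theorems.

\begin{lemma}\label{lem:simplex}
Let $q_1,\dots,q_N$ be affinely independent, and let $W$ be the span of their differences. Then every slide of the polygon $q_1\dots q_N$ has a constant value $v\in W^\perp$.
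\end{lemma}

\begin{proof}
Read indices modulo $N$. Write $q_{i+1}-q_i=\ell_it_i$ with $\ell_i>0$ and $|t_i|=1$, so that $u_{q_i}=t_i-t_{i-1}$. A slide $w_i=w_{q_i}$ satisfies $w_{i+1}-w_i=\lambda_i\ell_it_i$ for some $\lambda_i\in\R$, and summing gives $\sum\lambda_i\ell_it_i=0$. By affine independence, every linear relation among the $t_i$ is a multiple of $\sum\ell_it_i=0$. Hence the $\lambda_i$ have a common value $\lambda$. Summing by parts,
\[
\lambda\sum\ell_i=\sum\ip{w_{i+1}-w_i,t_i}=-\sum\ip{w_i,t_i-t_{i-1}}=0.
\]
So $\lambda=0$, and the $w_i$ have a common value $v$. As $\ip{v,t_i-t_{i-1}}=0$, the number $\ip{v,t_i}$ is independent of $i$. It is zero because $\sum\ell_it_i=0$.
\end{proof}

\subsection{From polygons to convex hypersurfaces}

\begin{proposition}\label{prop:realize}
Let $P$ be a simple, exposed, balanced and rigid polygonal bouquet in $\R^n$. Then there is a smooth closed convex hypersurface $M\subset\R^{n+1}$ of positive sectional curvature such that every metric in a $C^\infty$ neighbourhood of the induced one has a simple stable geodesic bouquet with as many loops as $P$. If $P$ has two loops and is irreducible, then these bouquets are irreducible.
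\end{proposition}

We first lift $P$ to a flat manifold. For each corner $q$ put
\[
\nu_q=u_q/|u_q|,\qquad d_q(x)=\ip{x-q,\nu_q},\qquad H_q=\{d_q=0\}.
\]
Since $P$ is exposed, it lies in the convex set $X=\bigcap_q\{d_q\ge0\}$ and meets the \emph{mirror} $H_q$ only at $q$. By compactness, there is an $\varepsilon>0$ such that $P$ is covered by the sets
\[
X_q=\{x\in X: d_r(x)>2\varepsilon\text{ for every corner }r\ne q\}.
\]
Take two copies of $\bigcup_qX_q$, with points $(x,+)$ and $(x,-)$, and glue them along the mirrors. Call the result $U$, and let $U_q$ be the part over $X_q$. The correspondence
\[
(y,s)\longleftrightarrow(y+|s|\nu_q,\ \operatorname{sign}s)
\]
identifies $U_q$ with an open subset of $H_q\times\R$. These charts overlap only away from the mirrors, where the transition maps are local isometries. They make $U$ a smooth manifold with a flat metric $g_0$.

Lift $P$ to $U$ by starting each loop on the sheet $+$ (at $p$, if there are two loops) and changing sheets at every corner. The loops close up because $N$ is even. At a corner $q$, the outgoing and incoming unit velocities differ by $u_q$. They therefore have the same component along $H_q$, and opposite nonzero components along $\nu_q$. In the coordinates $(y,s)$, the lift is thus a straight line crossing $H_q$ transversally. As $P$ is simple and balanced, its lift $G$ is a simple stationary geodesic bouquet.

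The next two lemmas play the roles of \cite[Appendices~C and~B]{ChengNets}. Like those appendices, they use convolution and the classical method of broken geodesics \cite[\S16]{Milnor}.

\begin{lemma}\label{lem:smooth}
For small $\delta>0$ there are smooth closed convex hypersurfaces $M_\delta\subset\R^{n+1}$ of positive sectional curvature, and embeddings $\varphi_\delta:U\to M_\delta$, whose pullback metrics converge to $g_0$ in $C^\infty$ on compact sets as $\delta\to0$.
\end{lemma}

\begin{proof}
We separate the two sheets without stretching them, as one opens a crease in paper. Choose a smooth, odd, non-decreasing function $\theta$ on $\R$ that equals $\pi/2$ on $[\varepsilon,\infty)$. Put
\[
a(s)=\varepsilon+\int_\varepsilon^s\sin\theta,\qquad
b(s)=\int_0^s\cos\theta,\qquad h=b(\varepsilon)>0.
\]
For $|s|\ge\varepsilon$ we have $(a(s),b(s))=(|s|,h\operatorname{sign}s)$, and for $|s|\le\varepsilon$ we have $|s|\le a(s)\le\varepsilon$. The unit-speed curve $(a,b)$ turns monotonically through the angle $\pi$. It bounds a closed convex set $S$ with
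\[
[\varepsilon,\infty)\times[-h,h]\subset S\subset\R\times[-h,h].
\]
Define convex sets $K_q=\{(x,z)\in\R^n\times\R:(d_q(x),z)\in S\}$ and $K=\bigcap_qK_q$. The map
\[
(y,s)\longmapsto(y+a(s)\nu_q,\ b(s))
\]
is a Riemannian isometry from $H_q\times\R$ onto $\partial K_q$; restrict it to $U_q$. Where $|s|\ge\varepsilon$ it is just $(x,\pm)\mapsto(x,\pm h)$. These maps therefore agree on overlaps and define a map $\Phi:U\to\R^{n+1}$.

Since $\Phi$ moves $x$ by at most $\varepsilon$, it sends $U_q$ into the open set
\[
O_q=\{(x,z):d_r(x)>\varepsilon\text{ for every corner }r\ne q\},
\]
in which $K$ coincides with $K_q$. So $\Phi$ is a local isometry onto a smooth open piece of $\partial K$. It is injective on each $U_q$. If points of $U_q$ and $U_r$ have the same image, with $q\ne r$, then that image lies in $O_q\cap O_r$, so $a(s)>\varepsilon$ in both charts. Both points are then mapped by $(x,\pm)\mapsto(x,\pm h)$, so they are equal. Hence $\Phi$ is an isometric embedding.

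It remains to round off $K$, which may be unbounded. Move the origin to an interior point of $K$, and let $\mu(\zeta)=\inf\{\lambda>0:\zeta\in\lambda K\}$. This function is finite, non-negative and convex. It is smooth on the open cone over $\Phi(U)$, because rays from the origin cross $\Phi(U)$ transversally. With a smooth mollifier $\eta_\delta\ge0$ supported in the ball of radius $\delta$, set
\[
\mu_\delta(\zeta)=(\mu*\eta_\delta)(\zeta)+\delta|\zeta|^2,\qquad M_\delta=\{\mu_\delta=1\}.
\]
The function $\mu_\delta$ is smooth and proper, its Hessian is positive definite, and $\mu_\delta(0)<1$ for small $\delta$. So $M_\delta$ is a smooth closed convex hypersurface with definite second fundamental form. Its sectional curvature is positive by the Gauss equation.

Each ray from the origin crosses $M_\delta$ once, transversally. Radial projection thus gives an embedding $\varphi_\delta=\rho_\delta\Phi$, where $\rho_\delta:U\to(0,\infty)$ is determined by $\mu_\delta(\rho_\delta\Phi)=1$. As $\delta\to0$, the function $\mu_\delta(\rho\Phi)$ converges to $\mu(\rho\Phi)=\rho$ in $C^\infty$ on compact subsets of $(0,\infty)\times U$. By the implicit function theorem, $\rho_\delta\to1$, and hence $\varphi_\delta\to\Phi$, in $C^\infty$ on compact sets.
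\end{proof}

\begin{lemma}\label{lem:persist}
Fix a compact neighbourhood of $G$ in $U$. Every metric $g$ on it that is sufficiently $C^\infty$-close to $g_0$ has a simple stable geodesic bouquet $G_g$ with as many loops as $G$. If $G$ is an irreducible figure eight, then so is $G_g$.
\end{lemma}

\begin{proof}
\emph{Existence.} Let each corner $q$ range over a small ball in $H_q$, and let $p$, if present, range over a small ball in the sheet $+$. Denote the product of these balls by $\Sigma$. For $\xi\in\Sigma$ and an edge $xy$, the segment $\xi_x\xi_y$, drawn on the same sheet as $xy$, is a $g_0$-geodesic. A flat metric has no conjugate points. After shrinking $\Sigma$, the implicit function theorem therefore deforms this segment into a $g$-geodesic with the same endpoints. That geodesic depends smoothly on $\xi$, and converges to the segment with all derivatives as $g\to g_0$. The total length $L_g(\xi)$ of these geodesics thus converges in $C^2$ to
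\[
L(\xi)=\sum_{\text{edges }xy}|\xi_y-\xi_x|.
\]
At the point of $\Sigma$ given by $P$, and for $w$ tangent to $\Sigma$,
\[
dL(w)=-\sum_x\ip{u_x,w_x}=0,\qquad
\Hess L(w,w)=\sum_{\text{edges }xy}\frac{|(w_y-w_x)^\perp|^2}{|y-x|}.
\]
This Hessian vanishes only on slides, so it is positive definite. For $g$ near $g_0$, the function $L_g$ consequently has a critical point $\xi$ with positive definite Hessian, and $\xi\to P$ as $g\to g_0$. Let $G_g$ be the corresponding union of geodesics.

By the first variation formula, the incoming and outgoing unit velocities of $G_g$ at $\xi_q$ have the same $g$-orthogonal projection to $H_q$. They point to the same side of $H_q$ in $U$, since both are close to the velocity of $G$. Hence they are equal. At $\xi_p$, the same formula says that the four outgoing unit vectors sum to zero. So $G_g$ is a stationary geodesic bouquet.

The edges of $G_g$ are $C^1$-close to those of $G$. Since $G$ is simple and its edges leave each vertex in distinct directions, $G_g$ is simple. Irreducibility is likewise preserved.

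\emph{Stability.} Let $V$ be a variation field along $G_g$. Put $w_p=V(\xi_p)$, and let $w_q$ be the projection of $V(\xi_q)$ to the tangent space of $H_q$ along the direction of $G_g$. Moving $\xi$ in the direction $w$ varies $G_g$ through broken geodesics. The resulting field $J$ is a Jacobi field on each edge, and $Z=V^\perp-J^\perp$ vanishes at both ends of each edge. Integration by parts gives $I(J^\perp,Z)=0$. Applying \eqref{eq:second} to $J$, we obtain
\[
I(V^\perp,V^\perp)=I(J^\perp,J^\perp)+I(Z,Z)=\Hess L_g(w,w)+I(Z,Z).
\]
For $g$ near $g_0$, the sectional curvatures are less than $\pi^2/\ell^2$, where $\ell$ is the greatest length of an edge. Wirtinger's inequality then shows that $I(Z,Z)>0$ unless $Z=0$. So the second variation is positive unless $w=0$ and $Z=0$. In that case $J=0$, hence $V^\perp=0$, and also $V(\xi_p)=0$ if there are two loops. Thus $G_g$ is stable.
\end{proof}

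\begin{proof}[Proof of Proposition~\ref{prop:realize}]
Lemma~\ref{lem:persist} applies to an open neighbourhood of $g_0$. By Lemma~\ref{lem:smooth}, we can fix $\delta$ so that the metric of $M=M_\delta$ pulls back into that neighbourhood. All sufficiently close metrics on $M$ then do the same. For each of them, $\varphi_\delta$ carries the bouquet of Lemma~\ref{lem:persist} into $M$.
\end{proof}

\subsection{The construction of stable closed geodesics}

\begin{proof}[Proof of Theorem~\ref{thm:geodesic}]
The number $N=n+1$ is even. Let $q_1,\dots,q_N$ be the standard basis of $\R^N$, and identify its affine hull isometrically with $\R^n$. The polygon $q_1\dots q_N$ is simple, being a cycle of edges of a simplex. Since $\sqrt2\,u_{q_i}=q_{i-1}-2q_i+q_{i+1}$, we have
\[
\sqrt2\,\ip{q_j-q_i,u_{q_i}}\ge2\qquad\text{for all }j\ne i.
\]
So the polygon is exposed. It is rigid by Lemma~\ref{lem:simplex}, because $W=\R^n$. Now apply Proposition~\ref{prop:realize}.
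\end{proof}

\section{Stable figure eights}\label{sec:eight}

\subsection{A sufficient condition for stability}

The next lemma follows Cheng's idea of attaching a subspace to each loop and asking that these subspaces meet trivially. Our $A$ and $A'$ take the place of the parallel defect kernels of \cite{ChengNets,Cheng}.

\begin{lemma}\label{lem:cross}
Let $P$ be a polygonal bouquet with two loops, in which $p$ lies inside both of the segments $q_Nq_1$ and $q_N'q_1'$. Let $t$ and $t'$ be unit vectors along these segments. Suppose that each of the tuples $(q_i)$ and $(q_i')$ is affinely independent, with differences spanning $W$ and $W'$ respectively. Put
\[
A=\R t\oplus W^\perp,\qquad A'=\R t'\oplus(W')^\perp.
\]
If $A\cap A'=\{0\}$, then $P$ is rigid.
\end{lemma}

\begin{proof}
Let $w$ be a slide. Both $w_{q_1}-w_p$ and $w_p-w_{q_N}$ lie in $\R t$, and erasing the vertex $p$ changes none of the $u_{q_i}$. So $w$ restricts to a slide of the polygon $q_1\dots q_N$. By Lemma~\ref{lem:simplex}, it has a constant value $v\in W^\perp$ there, and $w_p\in v+\R t\subset A$. Similarly $w_p\in A'$, so $w_p=0$. Then $v\in\R t\cap W^\perp=\{0\}$. The same argument shows that $w$ vanishes on the second loop.
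\end{proof}

\subsection{The construction of stable figure eights}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
Let $N$ be whichever of $n$ and $n+1$ is even. In a plane $\mathbb C\subset\R^n$, take
\[
q_j=e^{2\pi ij/N},\qquad q_j'=e^{\pi i/N}q_j\qquad(j=1,\dots,N),
\]
and let $p$ be the point where the chords $q_Nq_1$ and $q_N'q_1'$ cross. At each corner $q$, the vector $u_q$ is a positive multiple of $-q$. Every other point $y$ of the closed unit disk satisfies $\ip{y-q,-q}=1-\ip{y,q}>0$. So this polygonal bouquet is exposed.

We now make three perturbations. Each can be taken as small as we like, so the bouquet stays exposed throughout, and stays rigid once it has become so.

\emph{Step 1: rigidity.} Keep $p$ and its four neighbours fixed. Since $N\le n+1$, we can move the other corners so that each of $(q_j)$ and $(q_j')$ is affinely independent. The spaces $A$ and $A'$ of Lemma~\ref{lem:cross} then have dimension $n-N+2$. This is $1$ for odd $n$ and $2$ for even $n$, so it is at most $n/2$. The rotations $\sigma$ with $A\cap\sigma A'\ne\{0\}$ therefore form a proper real-analytic subset of the connected group $SO(n)$. Turn the second loop about $p$ by a small rotation outside this subset. Now $A\cap A'=\{0\}$, and the bouquet is rigid.

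\emph{Step 2: irreducibility.} The edges leave $p$ in the directions $\pm t$ and $\pm t'$. The vectors $t$ and $t'$ are independent, because $A\cap A'=\{0\}$. As $n\ge3$, some unit vector $m$ is orthogonal to both. For a small $\alpha>0$, move the four neighbours of $p$, keeping their distances from $p$, so that these directions become
\[
\pm t\cos\alpha+m\sin\alpha,\qquad \pm t'\cos\alpha-m\sin\alpha.
\]
These unit vectors sum to zero and are pairwise non-parallel, so the bouquet is balanced and irreducible. They also span a space of dimension three. Hence the neighbours of $p$ are the vertices of a tetrahedron with $p$ in its interior, and no four of these five points are coplanar.

\emph{Step 3: simplicity.} Keep those five points fixed, so that the bouquet remains balanced and irreducible. Move the remaining corners one at a time, each off the finitely many planes through three vertices already placed. This is possible because $n\ge3$. In the end, no four vertices are coplanar. Two edges can then meet only at a common endpoint, so the bouquet is simple.

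Proposition~\ref{prop:realize} now gives the theorem.
\end{proof}

\end{document}
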